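\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title[Single-realization recovery of random sources]{A short proof of single-realization recovery of random sources from far-field patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{35R30, 35R60, 60F15, 60G15}

\keywords{inverse random source problem, far-field pattern, Gaussian decoupling, strong law of large numbers, uniqueness}

\begin{abstract}
J.~Li, P.~Li, and X.~Wang proved that frequency averages of the far-field pattern of one realization of a microlocally isotropic Gaussian source determine the principal symbols of its covariance and relation operators. We give a short, self-contained proof of their theorem for acoustic, biharmonic, electromagnetic, and elastic waves. Comparison with an independent copy of the source reduces the variance of the data to one application of Plancherel's identity. Differentiation with respect to the frequency band then gives almost sure convergence. The proof uses no ergodic theorem and no derivative of the symbols, and it covers sources of every real order with bounded measurable strengths.
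\end{abstract}

\maketitle

\section{Introduction}

In an inverse random source problem, one seeks statistical information about a source from the waves that it radiates. Often only one realization of the source can be observed, so that expectations cannot be measured and averages over frequency have to take their place. The main mathematical task is to prove that these averages converge, with probability one, to a deterministic quantity.

This approach was developed by Lassas, P\"aiv\"arinta, and Saksman \cite{LPS} for potentials given by generalized microlocally isotropic Gaussian (GMIG) random fields. Caro, Helin, and Lassas \cite{CHL} treated far-field data for such potentials, and near-field source problems were studied in \cite{LHL}. Li, Li, and Wang \cite{LLW} considered complex-valued GMIG sources for four wave equations. They showed that one realization of the far-field pattern determines the principal symbols of both the covariance operator and the relation operator. An extension to the fractional Helmholtz equation is given in \cite{LL}.

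After computing the mean of the data, the proof in \cite{LLW} controls the fluctuation in three stages. Four correlations of the far-field pattern are shown to decay, by repeated integration by parts. The data are then split into eight squares of real Gaussian processes, whose covariances are estimated case by case. Finally, an ergodic theorem going back to Cram\'er and Leadbetter \cite{CL} is quoted. The recent work \cite{WXZ} uses the same splitting, and proves a quantitative ergodic theorem by means of a subsequence and two Borel--Cantelli arguments. For white noise sources with bounded variance, Li, Liu, and Ma \cite{LLM} expand the fourth moments by Isserlis' formula and obtain convergence along sparse sequences of frequency bands; see also the survey \cite{Ma}.

In this paper we reprove the recovery and uniqueness results of \cite[Theorems 3.4, 4.2, 5.2, and 6.2]{LLW}. There are three simplifications:

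\begin{enumerate}
\item The fluctuation of a product $XY$ of Gaussian processes is controlled by the product $XY'$, where $Y'$ is an independent copy of $Y$. The correlations between $X$ and $Y$ thus drop out. No splitting into squares is needed, and the relation operator enters only through the mean.

\item The one correlation that remains needs only to be square integrable. This is Plancherel's identity in one variable, which replaces the four decay estimates.

\item If $M(Q)$ is the centered average over the band $[Q,2Q]$, then $|M|^2$ has finite expected total variation, and so it converges. This replaces the ergodic theorem, with no passage to subsequences.
\end{enumerate}

The individual devices are classical. The rotation of two independent copies in (1) is the standard route to Gaussian decoupling \cite{AG,PG}. Step (3) rests on the Sobolev-type inequality familiar from Gallagher's proof of the large sieve \cite{Ga}, and is a continuous relative of the strong laws in \cite{DEL,Ly}. The recovery formulas, the computation of the mean, and the final analytic continuation are those of \cite{LLW}, which builds on \cite{CHL}. Our contribution is the treatment of the fluctuation. The Sobolev regularity results of \cite{LLW} for the direct problems are neither used nor reproved.

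Section 2 describes the sources and proves a strong law for products of Gaussian processes. Section 3 proves the main theorem and applies it to acoustic waves. Sections 4--6 deduce the biharmonic, electromagnetic, and elastic cases by substitution, and Section 7 contains closing remarks.

\section{Preliminaries}

Throughout, $d\in\{2,3\}$ and $D\subset\R^d$ is a bounded domain. The pairing $\langle\cdot,\cdot\rangle$ is bilinear, $\widehat\varphi(\xi)=\int e^{-\ii\xi\cdot y}\varphi(y)\,dy$, and $v^*=\overline v^{\top}$. For a random variable $Z$ we put $\|Z\|=(\E|Z|^2)^{1/2}$. The constants implied by $\lesssim$ do not depend on the frequency variables $\xi,s,t,\kappa,Q$.

\subsection{GMIG random fields}

Let $f=(f_1,\dots,f_n)^\top$ be a centered $\C^n$-valued generalized Gaussian random field. This means that $f$ is a random distribution on $\R^d$, and that the real and imaginary parts of the variables $\langle f_j,\varphi\rangle$, $\varphi\in C_0^\infty(\R^d)$, form a centered Gaussian family. Write $f^c=\overline f$ and $f^r=f$. The covariance and relation operators of $f$ have the matrix symbols $\Sigma^c$ and $\Sigma^r$ if, for $\eta\in\{c,r\}$ and all scalar test functions $\varphi,\psi$,
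\begin{equation}\label{symbol}
\E\big[\langle f,\psi\rangle\langle f^\eta,\varphi\rangle^\top\big]
=\frac1{(2\pi)^d}\int_{\R^d}\int_{\R^d}\psi(y)\,e^{\ii y\cdot\xi}\,\Sigma^\eta(y,\xi)\,\widehat\varphi(\xi)\,d\xi\,dy.
\end{equation}

\begin{assumption}\label{as}
For some $m\in\R$ and both $\eta\in\{c,r\}$, the symbol $\Sigma^\eta(y,\xi)$ is measurable in $y$, is continuous in $\xi$, vanishes for $y\notin D$, and satisfies
\[
|\Sigma^\eta(y,\xi)|\lesssim(1+|\xi|)^{-m}\ \text{ uniformly in }y,\qquad
\lim_{|\xi|\to\infty}|\xi|^m\Sigma^\eta(y,\xi)=A^\eta(y).
\]
\end{assumption}

We call $A^c,A^r\in L^\infty(D;\C^{n\times n})$ the strengths of $f$, and write $a^c,a^r$ when $n=1$. The GMIG fields of order $-m$ in \cite{LLW} have smooth symbols that vanish for $y\notin D$ and equal $A^\eta(y)|\xi|^{-m}+O(|\xi|^{-m-1})$ for large $|\xi|$. All of them therefore satisfy Assumption \ref{as}.

If $\psi$ is supported outside $\overline D$, then \eqref{symbol} with $\eta=c$ and $\varphi=\overline\psi$ gives $\langle f,\psi\rangle=0$ almost surely. Taking a countable dense set of such $\psi$ and discarding a null set, we may assume that $\operatorname{supp}f\subset\overline D$. Then $\widehat f$ is a centered Gaussian field with smooth paths. Its second moments are given by the standard testing of a symbol on plane waves.

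\begin{lemma}\label{moments}
Under Assumption \ref{as}, for all $\xi,\zeta\in\R^d$,
\begin{align}
\E\big[\widehat f(\xi)\widehat f(\zeta)^*\big]&=\int_De^{-\ii(\xi-\zeta)\cdot y}\,\Sigma^c(y,\zeta)\,dy,\label{mc}\\
\E\big[\widehat f(\xi)\widehat f(-\zeta)^\top\big]&=\int_De^{-\ii(\xi-\zeta)\cdot y}\,\Sigma^r(y,\zeta)\,dy.\label{mr}
\end{align}
\end{lemma}

\begin{proof}
Let $\chi\in C_0^\infty(\R^d)$ equal $1$ on an open ball centered at $0$ that contains $\overline D$. In \eqref{symbol} take $\psi(y)=\chi(y)e^{-\ii\xi\cdot y}$ and $\varphi(y)=\chi(\epsilon y)e^{\ii\zeta\cdot y}$, where $0<\epsilon\le1$. For every $\epsilon$, the left side is that of \eqref{mc} or \eqref{mr}. The right side equals
\[
\frac1{(2\pi)^d}\int_D\int_{\R^d}e^{-\ii(\xi-\zeta-\epsilon w)\cdot y}\,\Sigma^\eta(y,\zeta+\epsilon w)\,\widehat\chi(w)\,dw\,dy.
\]
Let $\epsilon\to0$. Dominated convergence applies since $\widehat\chi$ decays rapidly, and $(2\pi)^{-d}\int\widehat\chi=\chi(0)=1$.
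\end{proof}

\subsection{Products of Gaussian processes}

For a complex process $X$, let $K_X(s,t)=\E[X(s)\overline{X(t)}]$. The following lemma contains all the probability that we need. It assumes no decay of the correlations between $X$ and $Y$.

\begin{lemma}\label{law}
Let $(X,Y)$ be a centered $\C^2$-valued Gaussian process on $[1,\infty)$ with continuous paths. Suppose that both $K=K_X$ and $K=K_Y$ satisfy
\begin{equation}\label{hyp}
K(t,t)\lesssim1,\qquad\int_Q^{2Q}|K(s,t)|^2\,ds\lesssim1\qquad(1\le Q\le t\le2Q).
\end{equation}
Put $W=XY-\E[XY]$. Then, almost surely,
\[
M(Q):=\frac1Q\int_Q^{2Q}W(t)\,dt\longrightarrow0\qquad\text{as }Q\to\infty.
\]
\end{lemma}

\begin{proof}
Let $(X',Y')$ be an independent copy of $(X,Y)$, and set $X_\pm=(X\pm X')/\sqrt2$ and $Y_\pm=(Y\pm Y')/\sqrt2$. Gaussian laws are invariant under this rotation, so $(X_+,Y_+)$ and $(X_-,Y_-)$ are again independent copies of $(X,Y)$. Moreover,
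\[
XY-X'Y'=X_+Y_-+X_-Y_+,
\]
and each product on the right has the law of $XY'$. With all integrals taken over $[Q,2Q]$, it follows that
\begin{align*}
2Q^2\|M(Q)\|^2&=\Big\|\int(XY-X'Y')\,dt\Big\|^2\le4\Big\|\int XY'\,dt\Big\|^2\\
&=4\iint K_XK_Y\,ds\,dt\le2\iint\big(|K_X|^2+|K_Y|^2\big)\,ds\,dt\lesssim Q.
\end{align*}
Thus $\|M(Q)\|\lesssim Q^{-1/2}$.

Gaussian variables with bounded variances have bounded fourth moments, so $\|X(t)Y(t)\|\lesssim1$. Hence $\|W(t)\|\lesssim1$, and $\E[XY]$ is continuous by uniform integrability. The paths of $M$ are therefore $C^1$, with
\[
Q\,\frac{dM}{dQ}=2W(2Q)-W(Q)-M(Q),\qquad\text{so that}\qquad\Big\|\frac{dM}{dQ}\Big\|\lesssim Q^{-1}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{variation}
\E\int_1^\infty\Big|\frac{d}{dQ}|M|^2\Big|\,dQ\le2\int_1^\infty\|M\|\,\Big\|\frac{dM}{dQ}\Big\|\,dQ\lesssim\int_1^\infty Q^{-3/2}\,dQ<\infty.
\end{equation}
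So $|M(Q)|^2$ almost surely has a limit as $Q\to\infty$. Since $\E|M(Q)|^2\to0$, this limit is zero by Fatou's lemma.
\end{proof}

\section{Acoustic waves}

We first express the far-field pattern through $\widehat f$. We then prove the recovery theorem in a form that serves all four equations.

\subsection{The direct problem}

Let $n=1$ and $\kappa>0$. Since $f$ is a compactly supported distribution, the solution of
\[
\Delta u+\kappa^2u=f\quad\text{in }\R^d
\]
satisfying the Sommerfeld radiation condition is $u=-\Phi_\kappa*f$, where $\Phi_\kappa$ is the outgoing fundamental solution of $-\Delta-\kappa^2$. With $\hat x=x/|x|$, one has the classical expansion (see \cite{CK})
\begin{equation}\label{phi}
\Phi_\kappa(x-y)=\frac{e^{\ii\kappa|x|}}{|x|^{\frac{d-1}2}}\Big(C_d\,\kappa^{\frac{d-3}2}e^{-\ii\kappa\hat x\cdot y}+O(|x|^{-1})\Big),\qquad|x|\to\infty,
\end{equation}
where $C_2=e^{\ii\pi/4}/\sqrt{8\pi}$ and $C_3=1/(4\pi)$. It holds with all $y$-derivatives, uniformly for bounded $y$. The far-field pattern is the coefficient of $e^{\ii\kappa|x|}|x|^{-(d-1)/2}$ in $u$, namely
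\begin{equation}\label{ff}
u^\infty(\hat x,\kappa)=-C_d\,\kappa^{\frac{d-3}2}\widehat f(\kappa\hat x).
\end{equation}

\subsection{The inverse problem}

Now let $n$ be arbitrary. We need one estimate, which involves only the covariance symbol.

\begin{lemma}\label{plancherel}
Let $f$ satisfy Assumption \ref{as}. Fix $\theta\in\Sp^{d-1}$ and an index $j$, and put $k(s,t)=\E[\widehat f_j(s\theta)\overline{\widehat f_j(t\theta)}]$. Then, for $t\ge0$,
\[
k(t,t)\lesssim(1+t)^{-m},\qquad\int_\R|k(s,t)|^2\,ds\lesssim(1+t)^{-2m}.
\]
\end{lemma}

\begin{proof}
By \eqref{mc} and Fubini's theorem,
\[
k(s,t)=\int_\R e^{-\ii(s-t)p}g_t(p)\,dp,\qquad g_t(p):=\int_{y\cdot\theta=p}\Sigma^c_{jj}(y,t\theta)\,dS(y).
\]
As $D$ is bounded, $g_t$ is supported in a fixed bounded interval and $|g_t|\lesssim(1+t)^{-m}$. This gives the first bound. The second follows from Plancherel's identity $\int|k(s,t)|^2\,ds=2\pi\int|g_t(p)|^2\,dp$.
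\end{proof}

We can now prove the main theorem. As in \cite{LLW}, the limits are asserted almost surely for each fixed pair $(\tau,\hat x)$.

\begin{theorem}\label{main}
Let $f$ satisfy Assumption \ref{as}, let $\beta\in\C\setminus\{0\}$ and $\nu\in\R$, and put
\[
V(\hat x,\kappa)=\beta\kappa^\nu\widehat f(\kappa\hat x).
\]
For every $\tau\ge0$ and $\hat x\in\Sp^{d-1}$, almost surely,
\begin{align}
\lim_{Q\to\infty}\frac1Q\int_Q^{2Q}\kappa^{m-2\nu}\,V(\hat x,\kappa+\tau)V(\hat x,\kappa)^*\,d\kappa&=|\beta|^2\widehat{A^c}(\tau\hat x),\label{rc}\\
\lim_{Q\to\infty}\frac1Q\int_Q^{2Q}\kappa^{m-2\nu}\,V(\hat x,\kappa+\tau)V(-\hat x,\kappa)^\top\,d\kappa&=\beta^2\widehat{A^r}(\tau\hat x).\label{rr}
\end{align}
If $\Theta\subset\R_+\times\Sp^{d-1}$ is nonempty and open, then with probability one the left sides of \eqref{rc} and \eqref{rr} for $(\tau,\hat x)\in\Theta$ determine $A^c$ and $A^r$, respectively.
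\end{theorem}

\begin{proof}
Fix $\tau$, $\hat x$, and indices $j,l$. Define
\[
X(\kappa)=\kappa^{\frac m2}\Big(1+\frac\tau\kappa\Big)^\nu\widehat f_j\big((\kappa+\tau)\hat x\big),\qquad
Y(\kappa)=\begin{cases}\kappa^{\frac m2}\,\overline{\widehat f_l(\kappa\hat x)},&\eta=c,\\[3pt]\kappa^{\frac m2}\,\widehat f_l(-\kappa\hat x),&\eta=r.\end{cases}
\]
The $(j,l)$ entries of the integrands in \eqref{rc} and \eqref{rr} are $|\beta|^2XY$ and $\beta^2XY$, respectively. By Lemma \ref{moments} and dominated convergence,
\[
\E[X(\kappa)Y(\kappa)]=\Big(1+\frac\tau\kappa\Big)^\nu\int_De^{-\ii\tau\hat x\cdot y}\,\kappa^m\Sigma^\eta_{jl}(y,\kappa\hat x)\,dy\longrightarrow\widehat{A^\eta_{jl}}(\tau\hat x)
\]
as $\kappa\to\infty$. The averages of $\E[XY]$ over $[Q,2Q]$ have the same limit.

For $1\le Q\le\kappa\le2Q$, the weights in $X$ and $Y$ are $\lesssim Q^{m/2}$, while $1+\kappa$ and $1+\kappa+\tau$ are comparable to $Q$. Hence Lemma \ref{plancherel}, with $\theta=\pm\hat x$, gives \eqref{hyp} for both $K_X$ and $K_Y$. By Lemma \ref{law}, the averages of $XY-\E[XY]$ tend to zero almost surely. This proves \eqref{rc} and \eqref{rr}.

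Finally, fix a countable dense subset of $\Theta$. With probability one, both formulas hold at all of its points. The corresponding vectors $\tau\hat x$ are dense in a nonempty open subset of $\R^d$. Since $A^\eta$ is bounded and compactly supported, $\widehat{A^\eta}$ is real analytic. Its values at these vectors therefore determine it everywhere, and so determine $A^\eta$.
\end{proof}

By \eqref{ff}, the acoustic problem is the case $\beta=-C_d$, $\nu=(d-3)/2$. We obtain \cite[Theorem 3.4]{LLW}, which is stated there for smooth symbols and $m\in(d-4,d]$.

\begin{theorem}
Let $f$ satisfy Assumption \ref{as} with $n=1$. For every $\tau\ge0$ and $\hat x\in\Sp^{d-1}$, almost surely,
\begin{align*}
\lim_{Q\to\infty}\frac1Q\int_Q^{2Q}\kappa^{m+3-d}\,u^\infty(\hat x,\kappa+\tau)\overline{u^\infty(\hat x,\kappa)}\,d\kappa&=|C_d|^2\widehat{a^c}(\tau\hat x),\\
\lim_{Q\to\infty}\frac1Q\int_Q^{2Q}\kappa^{m+3-d}\,u^\infty(\hat x,\kappa+\tau)u^\infty(-\hat x,\kappa)\,d\kappa&=C_d^2\,\widehat{a^r}(\tau\hat x).
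\end{align*}
These data on any nonempty open set of pairs $(\tau,\hat x)$ almost surely determine $a^c$ and $a^r$, respectively.
\end{theorem}

\section{Biharmonic waves}

The radiating solution of $\Delta^2u-\kappa^4u=f$ is $u=(2\kappa^2)^{-1}(\Phi_\kappa-\Phi_{\ii\kappa})*f$. Since $\Phi_{\ii\kappa}$ decays exponentially, \eqref{phi} gives
\[
u^\infty(\hat x,\kappa)=\tfrac12C_d\,\kappa^{\frac{d-7}2}\widehat f(\kappa\hat x).
\]
(The opposite sign is used in \cite{LLW}; it cancels in the data.) Theorem \ref{main} with $\beta=C_d/2$ and $\nu=(d-7)/2$ yields the following form of \cite[Theorem 4.2]{LLW}.

\begin{theorem}
Let $f$ satisfy Assumption \ref{as} with $n=1$. For every $\tau\ge0$ and $\hat x\in\Sp^{d-1}$, almost surely,
\begin{align*}
\lim_{Q\to\infty}\frac1Q\int_Q^{2Q}\kappa^{m+7-d}\,u^\infty(\hat x,\kappa+\tau)\overline{u^\infty(\hat x,\kappa)}\,d\kappa&=\tfrac14|C_d|^2\widehat{a^c}(\tau\hat x),\\
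\lim_{Q\to\infty}\frac1Q\int_Q^{2Q}\kappa^{m+7-d}\,u^\infty(\hat x,\kappa+\tau)u^\infty(-\hat x,\kappa)\,d\kappa&=\tfrac14C_d^2\,\widehat{a^r}(\tau\hat x).
\end{align*}
These data on any nonempty open set of pairs $(\tau,\hat x)$ almost surely determine $a^c$ and $a^r$, respectively.
\end{theorem}

\section{Electromagnetic waves}

Let $d=n=3$, and consider
\[
\nabla\times E-\ii\kappa H=0,\qquad\nabla\times H+\ii\kappa E=f.
\]
In \cite{LLW} the current satisfies $\nabla(\nabla\cdot f)=0$, which for compactly supported $f$ means $\nabla\cdot f=0$. The radiating electric field is then $E=\ii\kappa\,\Phi_\kappa*f$, so that
\[
E^\infty(\hat x,\kappa)=\frac{\ii\kappa}{4\pi}\widehat f(\kappa\hat x).
\]
Theorem \ref{main} with $\beta=\ii/(4\pi)$ and $\nu=1$ gives \cite[Theorem 5.2]{LLW}.

\begin{theorem}\label{maxwell}
Let $f$ be divergence free and satisfy Assumption \ref{as}. For every $\tau\ge0$ and $\hat x\in\Sp^2$, almost surely,
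\begin{align*}
\lim_{Q\to\infty}\frac1Q\int_Q^{2Q}\kappa^{m-2}\,E^\infty(\hat x,\kappa+\tau)E^\infty(\hat x,\kappa)^*\,d\kappa&=\frac1{16\pi^2}\widehat{A^c}(\tau\hat x),\\
\lim_{Q\to\infty}\frac1Q\int_Q^{2Q}\kappa^{m-2}\,E^\infty(\hat x,\kappa+\tau)E^\infty(-\hat x,\kappa)^\top\,d\kappa&=-\frac1{16\pi^2}\widehat{A^r}(\tau\hat x).
\end{align*}
These data on any nonempty open set of pairs $(\tau,\hat x)$ almost surely determine $A^c$ and $A^r$, respectively.
\end{theorem}

\begin{remark}
We have kept the divergence condition of \cite{LLW}, but it forces the strengths to vanish. Indeed, it says that $\xi^\top\widehat f(\xi)=0$. Take $\zeta=\kappa\hat x$ and $\xi=\zeta+w$ in Lemma \ref{moments}, multiply on the left by $\kappa^{m-1}\xi^\top$, and let $\kappa\to\infty$. This gives $\hat x^\top\widehat{A^\eta}(w)=0$ for all $\hat x$ and $w$, so $A^\eta=0$. Without the divergence condition, $E^\infty$ acquires the factor $P=I-\hat x\hat x^\top$. Theorem \ref{main} then gives the two limits in Theorem \ref{maxwell} with $\widehat{A^\eta}(\tau\hat x)$ replaced by $P\widehat{A^\eta}(\tau\hat x)P$.
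\end{remark}

\section{Elastic waves}

Let $n=d$, and consider the Navier equation
\[
\mu\Delta u+(\lambda+\mu)\nabla\nabla\cdot u+\omega^2u=f,\qquad\mu>0,\quad\lambda+2\mu>0.
\]
Put $c_p=(\lambda+2\mu)^{-1/2}$ and $c_s=\mu^{-1/2}$. The radiating solution is $u=-G*f$, where
\[
G=c_s^2\,\Phi_{c_s\omega}I+\omega^{-2}\nabla\nabla^\top(\Phi_{c_s\omega}-\Phi_{c_p\omega}).
\]
To leading order at infinity, $\nabla\nabla^\top$ multiplies $\Phi_\kappa$ by $-\kappa^2\hat x\hat x^\top$. The compressional and shear far-field patterns are therefore
\begin{align*}
u_p^\infty(\hat x,\omega)&=-C_d\,c_p^2\,(c_p\omega)^{\frac{d-3}2}\,\hat x\hat x^\top\widehat f(c_p\omega\hat x),\\
u_s^\infty(\hat x,\omega)&=-C_d\,c_s^2\,(c_s\omega)^{\frac{d-3}2}\,(I-\hat x\hat x^\top)\widehat f(c_s\omega\hat x).
\end{align*}
We add them before forming any correlation. The two projections sum to the identity, and so
\begin{equation}\label{U}
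U(\hat x,\omega):=c_p^{-2}u_p^\infty(\hat x,c_sc_p^{-1}\omega)+c_s^{-2}u_s^\infty(\hat x,\omega)=-C_d\,(c_s\omega)^{\frac{d-3}2}\widehat f(c_s\omega\hat x).
\end{equation}

\begin{theorem}
Let $f$ satisfy Assumption \ref{as} with $n=d$. For every $\tau\ge0$ and $\hat x\in\Sp^{d-1}$, almost surely,
\begin{align*}
\lim_{Q\to\infty}\frac1Q\int_Q^{2Q}(c_s\omega)^{m+3-d}\,U(\hat x,\omega+\tau)U(\hat x,\omega)^*\,d\omega&=|C_d|^2\widehat{A^c}(c_s\tau\hat x),\\
\lim_{Q\to\infty}\frac1Q\int_Q^{2Q}(c_s\omega)^{m+3-d}\,U(\hat x,\omega+\tau)U(-\hat x,\omega)^\top\,d\omega&=C_d^2\,\widehat{A^r}(c_s\tau\hat x).
\end{align*}
These data on any nonempty open set of pairs $(\tau,\hat x)$ almost surely determine $A^c$ and $A^r$, respectively.
\end{theorem}

\begin{proof}
Substitute $\kappa=c_s\omega$ and use \eqref{U}. The assertion becomes Theorem \ref{main} with $\beta=-C_d$ and $\nu=(d-3)/2$, and with $c_sQ$ and $c_s\tau$ in place of $Q$ and $\tau$.
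\end{proof}

Expanding the products by the definition of $U$ gives exactly the four-term integrands of \cite[Theorem 6.2]{LLW}.

\section{Conclusion}

We have derived the recovery formulas of \cite{LLW} for all four equations from one strong law and one application of Plancherel's identity. The argument needs neither smoothness of the symbols nor a restriction on the order $m$. It is also quantitative: integrating from $R\ge1$ instead of $1$ in \eqref{variation} gives $\E\sup_{Q\ge R}|M(Q)|^2\lesssim R^{-1/2}$.

For a Gaussian random potential, the first Born term of the backscattered far field is again a multiple of a Fourier transform, and the same proof applies to it. The higher Born terms are not Gaussian and are not covered by Lemma \ref{law}. It would be interesting to know whether decoupling also shortens their analysis.

\end{document}
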